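\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\del}{del}

\title[Half-ellipsoids and polytopal approximation]
{Half-ellipsoids and polytopal approximation of the Euclidean ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A27, 52A40}

\begin{document}

\begin{abstract}
A polytope with $n$ vertices in the $d$-dimensional Euclidean unit ball
is covered by a smaller concentric ball and $n$ half-ellipsoids. Adding
their volumes shows that the polytope misses at least
$$
\tfrac18\, d\, n^{-\frac{2}{d-1}}\vol_d(B_2^d)
$$
of the volume of the ball if $n\ge d^{\frac{d-1}{2}}$. This proves a
theorem of Gordon, Reisner and Sch\"utt in a few lines.
\end{abstract}

\maketitle

This note is concerned with the volume that is lost when a convex body
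$K$ in $\mathbb R^d$ is replaced by a polytope $P_n\subset K$ with at
most $n$ vertices. The loss is the symmetric difference distance
$$
d_S(K,P_n)=\vol_d(K)-\vol_d(P_n).
$$
Among the bodies of a given volume, none is harder to approximate in
this sense than a Euclidean ball (Macbeath \cite{Mac}). It follows from
the work of Bronshtein and Ivanov \cite{BI} and Dudley \cite{D}, and also
from a construction of Gordon, Meyer and Reisner \cite{GMR}, that one can
achieve
$$
d_S(K,P_n)\le c\,d\,n^{-\frac{2}{d-1}}\vol_d(K)
$$
with an absolute constant $c$. For the Euclidean unit ball $B_2^d$, the
asymptotic formula of Gruber \cite{Gr} reads
\begin{equation}\label{gruber}
\lim_{n\to\infty}n^{\frac{2}{d-1}}\inf_{P_n}d_S(B_2^d,P_n)
=\tfrac12\del_{d-1}\vol_{d-1}(\partial B_2^d)^{\frac{d+1}{d-1}},
\end{equation}
where $\del_{d-1}$ is the Delone triangulation number. Gordon, Reisner
and Sch\"utt \cite{GRS} proved that the factor $d$ in the upper estimate
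is needed: there are absolute constants $c_1,c_2>0$ such that all
$P_n\subset B_2^d$ with $d\ge2$ and $n\ge(c_1d)^{\frac{d-1}{2}}$ satisfy
\begin{equation}\label{grs}
d_S(B_2^d,P_n)\ge c_2\,d\,n^{-\frac{2}{d-1}}\vol_d(B_2^d).
\end{equation}
They estimate the volume above each facet, and must control the facets
that are very small or far from regular. Mankiewicz and Sch\"utt
\cite{MS1,MS2} simplified and sharpened the analysis. Their results,
which we quote from \cite{BHK} and \cite{PSW}, give
\begin{equation}\label{ms}
\del_{d-1}\vol_{d-1}(\partial B_2^d)^{\frac{2}{d-1}}
=1+O\Big(\frac{\ln d}{d}\Big).
\end{equation}

Two recent proofs of \eqref{grs} are due to Hoehner, Sch\"utt and Werner.
The one in \cite{HSW1} combines a bound for the mean width with Urysohn's
inequality. The one in \cite{HSW2} is the simplest earlier proof known
to us and the closest to ours, and it also gives the form of \eqref{grs}
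that is valid for all $n$. There the directions in which the radial
function of $P_n$ is close to $1$ are covered by $n$ spherical caps. The
surface area of a cap is estimated in terms of $\vol_{d-1}(B_2^{d-1})$,
Stirling's formula controls the resulting constants, and the radial
deficit is integrated over the remaining directions. Polytopes that do
not have the origin as an interior point are treated separately.

We shall derive \eqref{grs} from a single inclusion between subsets of
$\mathbb R^d$. All the covering sets are affine images of $B_2^d$ or of
one half of it, so their volumes relative to $B_2^d$ are read off from
their semiaxes. The proof needs no measure on the sphere, no estimate
for caps, no comparison of balls of different dimensions, no integration
and no distinction of cases. It also loses less than the argument of
\cite{HSW2}: it gives the asymptotically correct constant in \eqref{ms}.

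The idea is to look at the shell $1-t<\|x\|_2^2\le1$. For small $t$ it
makes up about $dt/2$ of the volume of the ball. The part of $P_n$ in
the shell is covered by one half-ellipsoid for each vertex, of relative
volume $\frac12t^{\frac{d+1}{2}}$. If $t=n^{-\frac{2}{d-1}}$, these
volumes add up to at most $t/2$, and the rest of the shell lies outside
$P_n$.

The first step is not new. Every $x\in P_n$ satisfies
$\|x\|_2^2\le\langle x,v\rangle$ for some vertex $v$, that is, $x$ lies
in the ball with diameter $[0,v]$. This is the observation of Elekes
\cite{E}, who concluded that $\vol_d(P_n)\le n2^{-d}\vol_d(B_2^d)$; see
B\'ar\'any and F\"uredi \cite{BF} for further results on polytopes with
few vertices. The same choice of a vertex, followed by a sum over the
vertices, is used in \cite{HSW2}. What we add is that the part of an
Elekes ball that lies in the shell fits into a half-ellipsoid. We have
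not seen the resulting inequality \eqref{cover} elsewhere.

The Euclidean norm and inner product are written $\|\cdot\|_2$ and
$\langle\cdot,\cdot\rangle$. For a unit vector $\xi$ and $0<t\le1$ we put
$$
E_t(\xi)=\Big\{a\xi+z\ \Big|\ a\ge1-t,\ z\perp\xi,\
\Big(\frac{a-1+t}{t}\Big)^2+\frac{\|z\|_2^2}{t}\le1\Big\}.
$$
This is one half of an ellipsoid with center $(1-t)\xi$, one semiaxis of
length $t$, and $d-1$ semiaxes of length $\sqrt t$. Hence
\begin{equation}\label{half}
\vol_d(E_t(\xi))=\tfrac12\,t^{\frac{d+1}{2}}\vol_d(B_2^d).
\end{equation}

\begin{theorem}\label{main}
Let $d\ge2$ and $n\ge1$. Every polytope $P_n\subset B_2^d$ with at most
$n$ vertices satisfies
\begin{equation}\label{all}
\vol_d(B_2^d)-\vol_d(P_n)\ge
\tfrac18\min\big\{1,\ d\,n^{-\frac{2}{d-1}}\big\}\vol_d(B_2^d)
\end{equation}
and
\begin{equation}\label{sharp}
\vol_d(B_2^d)-\vol_d(P_n)\ge
\Big(\frac{d-1}{2}-\frac{d^2}{8}\,n^{-\frac{2}{d-1}}\Big)
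n^{-\frac{2}{d-1}}\vol_d(B_2^d).
\end{equation}
\end{theorem}

For $n\ge d^{\frac{d-1}{2}}$, inequality \eqref{all} is \eqref{grs} with
$c_1=1$ and $c_2=\frac18$. For smaller $n$ it says that at least one
eighth of the ball is missed. Letting $n\to\infty$ in \eqref{sharp}, and
using \eqref{gruber} and $\vol_{d-1}(\partial B_2^d)=d\vol_d(B_2^d)$, we
obtain
$$
\del_{d-1}\vol_{d-1}(\partial B_2^d)^{\frac{2}{d-1}}\ge1-\frac1d .
$$
This recovers the lower estimate in \eqref{ms}, although the explicit
bound of Mankiewicz and Sch\"utt has a better lower order term. By the
upper estimate in \eqref{ms}, the coefficient $\frac{d-1}{2}$ in
\eqref{sharp} is best possible up to a factor $1+O(\frac{\ln d}{d})$.

The proof of Theorem \ref{main} uses none of the results quoted above.
It rests on the following lemma.

\begin{lemma}\label{covering}
Let $P_n\subset B_2^d$ be a polytope with at most $n$ vertices and let
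$0<t\le1$. Then $P_n$ is covered by the ball $\sqrt{1-t}\,B_2^d$ and the
sets $E_t(v/\|v\|_2)$, where $v$ runs through the nonzero vertices of
$P_n$. Consequently,
\begin{equation}\label{cover}
\frac{\vol_d(P_n)}{\vol_d(B_2^d)}\le
(1-t)^{\frac d2}+\frac n2\,t^{\frac{d+1}{2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in P_n$ with $\|x\|_2^2>1-t$. The linear function
$\langle x,\cdot\rangle$ attains its maximum over $P_n$ at a vertex $v$,
so $\langle x,v\rangle\ge\|x\|_2^2>0$. Put $\xi=v/\|v\|_2$ and write
$x=a\xi+z$ with $z\perp\xi$. Since $x$ and $v$ lie in $B_2^d$,
$$
1-t<\|x\|_2^2\le\langle x,v\rangle\le a\le1,
$$
and therefore
$$
\|z\|_2^2=\|x\|_2^2-a^2\le a(1-a)\le1-a .
$$
The number $(a-1+t)/t$ lies in $[0,1]$, so it is at least as large as its
square. Thus
$$
\Big(\frac{a-1+t}{t}\Big)^2+\frac{\|z\|_2^2}{t}
\le\frac{a-1+t}{t}+\frac{1-a}{t}=1,
$$
which means that $x\in E_t(\xi)$. Adding the volumes of the covering sets
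and using \eqref{half} gives \eqref{cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<t\le n^{-\frac{2}{d-1}}$, so that $t\le1$ and
$n\,t^{\frac{d+1}{2}}\le t$. We have
$$
(1-t)^{\frac d2}\le e^{-\frac{dt}{2}}\le1-\frac{dt}{2}+\frac{d^2t^2}{8},
$$
and so Lemma \ref{covering} yields
$$
1-\frac{\vol_d(P_n)}{\vol_d(B_2^d)}
\ge1-(1-t)^{\frac d2}-\frac t2
\ge\Big(\frac{d-1}{2}-\frac{d^2t}{8}\Big)t .
$$
The choice $t=n^{-\frac{2}{d-1}}$ gives \eqref{sharp}. For
$t=\min\{\frac1d,\,n^{-\frac{2}{d-1}}\}$ the last bracket is at least
$\frac d4-\frac d8=\frac d8$, and this gives \eqref{all}.
\end{proof}

\begin{thebibliography}{HSW2}

\bibitem[BF]{BF}
I. B\'ar\'any and Z. F\"uredi,
\emph{Approximation of the sphere by polytopes having few vertices},
Proceedings of the American Mathematical Society \textbf{102} (1988),
651--659.

\bibitem[BHK]{BHK}
F. Besau, S. Hoehner and G. Kur,
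\emph{Intrinsic and dual volume deviations of convex bodies and
polytopes}, arXiv:1905.08862.

\bibitem[BI]{BI}
E.M. Bronshtein and L.D. Ivanov,
\emph{The approximation of convex sets by polyhedra},
Siberian Mathematical Journal \textbf{16} (1975), 1110--1112.

\bibitem[D]{D}
R. Dudley,
\emph{Metric entropy of some classes of sets with differentiable
boundaries}, Journal of Approximation Theory \textbf{10} (1974),
227--236; correction, \textbf{26} (1979), 192--193.

\bibitem[E]{E}
G. Elekes,
\emph{A geometric inequality and the complexity of computing volume},
Discrete and Computational Geometry \textbf{1} (1986), 289--292.

\bibitem[GMR]{GMR}
Y. Gordon, M. Meyer and S. Reisner,
\emph{Volume approximation of convex bodies by polytopes -- a
constructive method}, Studia Mathematica \textbf{111} (1994), 81--95.

\bibitem[GRS]{GRS}
Y. Gordon, S. Reisner and C. Sch\"utt,
\emph{Umbrellas and polytopal approximation of the Euclidean ball},
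Journal of Approximation Theory \textbf{90} (1997), 9--22;
arXiv:math/9603208.

\bibitem[Gr]{Gr}
P.M. Gruber,
\emph{Asymptotic estimates for best and stepwise approximation of convex
bodies II}, Forum Mathematicum \textbf{5} (1993), 521--538.

\bibitem[HSW1]{HSW1}
S. Hoehner, C. Sch\"utt and E.M. Werner,
\emph{Approximation of the Euclidean ball by polytopes with a fixed
number of $k$-faces}, arXiv:2510.22771.

\bibitem[HSW2]{HSW2}
S. Hoehner, C. Sch\"utt and E.M. Werner,
\emph{Dual volume approximation of the Euclidean ball by polytopes with a
fixed number of $k$-faces}, arXiv:2608.02554.

\bibitem[Mac]{Mac}
A.M. Macbeath,
\emph{An extremal property of the hypersphere},
Proceedings of the Cambridge Philosophical Society \textbf{47} (1951),
245--247.

\bibitem[MS1]{MS1}
P. Mankiewicz and C. Sch\"utt,
\emph{A simple proof of an estimate for the approximation of the
Euclidean ball and the Delone triangulation numbers},
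Journal of Approximation Theory \textbf{107} (2000), 268--280.

\bibitem[MS2]{MS2}
P. Mankiewicz and C. Sch\"utt,
\emph{On the Delone triangulation numbers},
Journal of Approximation Theory \textbf{111} (2001), 139--142.

\bibitem[PSW]{PSW}
J. Prochno, C. Sch\"utt and E.M. Werner,
\emph{Best and random approximation of a convex body by a polytope},
arXiv:2111.07306.

\end{thebibliography}

\end{document}
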